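\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ttt}{\mathscr{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bo}{\mathrm{O}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Maximal determinants by completing a square]
{Maximal determinants of Schr\"odinger operators by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aldana, Caillau and Freitas used optimal control to find the potential which maximizes the
functional determinant of a Dirichlet Schr\"odinger operator on an interval over a ball of
$L^q$, $q\geq1$. We give a short proof of their results, including existence and uniqueness.
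It rests on an identity which writes the gap between the logarithm of the determinant and its
linearization as the integral of a square. H\"older's inequality then reduces the problem to
exhibiting one function. This is piecewise quadratic for $q=1$, and is supplied by the
intermediate value theorem for $q>1$.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent The functional determinant gives a meaning to the divergent product of the
eigenvalues of a differential operator. For a real potential $V\in L^1[0,1]$, let $\ttt_V$ be
the operator $-\mathrm{d}^2/\mathrm{d}t^2+V$ on $[0,1]$ with Dirichlet boundary conditions,
and let $\lambda_1<\lambda_2<\cdots$ be its eigenvalues. When these are positive one sets,
following Ray and Singer~\cite{RS},
\[
 \det\ttt_V=e^{-\zeta_V'(0)},\qquad \zeta_V(s)=\sum_{n=1}^\infty\lambda_n^{-s},
\]
with $\zeta_V$ continued analytically to the origin. In general, the finitely many
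non-positive eigenvalues are left out of the sum and restored as factors of the determinant.
The Gelfand--Yaglom formula~\cite{GY,LS,BFK} states that $\det\ttt_V=2y_V(1)$, where
\[
 y_V''=Vy_V,\qquad y_V(0)=0,\qquad y_V'(0)=1.
\]

Given $1\leq q<\infty$ and $A>0$, we are concerned with the problem
\begin{equation}\label{prob}
 \text{maximize }\det\ttt_V\text{ over all real $V$ with }\|V\|_q\leq A .
\end{equation}
It was solved by Aldana, Caillau and Freitas~\cite{ACF}. The three theorems below are theirs,
and our purpose is to prove them more simply. For $q=1$ the answer is a pulse.

\begin{thmx}[The case $q=1$]\label{thmA}
Let $q=1$, $A>0$ and $\ell=A/(1+\sqrt{1+A})^2$. Problem~\eqref{prob} has exactly one solution
$V_A$. It equals $A/\ell$ on the interval of length $\ell$ with midpoint $1/2$ and vanishes
elsewhere, and
\[
 \det\ttt_{V_A}=\frac{4}{1+\sqrt{1+A}}\exp\left(\frac{A}{1+\sqrt{1+A}}\right).
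\]
\end{thmx}

\noindent For $q>1$ the answer involves a nonlinear equation and the constants
\begin{equation}\label{const}
 \alpha=\frac{q}{q-1},\qquad \kappa=\frac{q}{4q-2}=\frac{\alpha}{2(\alpha+1)},\qquad
 c=\frac12\left(\frac{A}{\kappa}\right)^q .
\end{equation}

\begin{thmx}[The case $q>1$]\label{thmB}
Let $q>1$ and $A>0$. There is exactly one $H>c$ for which the solution of
\begin{equation}\label{psi}
 \Psi''=|\Psi|^\alpha-2H,\qquad \Psi(0)=0,\qquad \Psi'(0)=H-c
\end{equation}
is non-negative on $[0,1]$ and vanishes at $1$. With this $H$, the only solution of
problem~\eqref{prob} is
\[
 V_A=\kappa\,\Psi^{1/(q-1)}.
\]
It satisfies $V_A(1-t)=V_A(t)$, is smooth on $(0,1)$ and increases strictly on $[0,1/2]$. The
one-sided derivative $V_A'(0)=-V_A'(1)$ is zero if $q<2$, finite and positive if $q=2$, and
$+\infty$ if $q>2$.
\end{thmx}

\noindent When $q=2$, equation~\eqref{psi} is solved by an elliptic function. We state the
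result with two small corrections, which are explained in Remark~\ref{remC}.

\begin{thmx}[The case $q=2$]\label{thmC}
Let $q=2$ and $A>0$, so that $c=9A^2/2$. The polynomial $128H^3-9(H-c)^4$ has exactly one
root $h$ in $(c,\infty)$. For $H\in(c,h)$, the Weierstrass function $\wp$ with invariants
$g_2=24H$ and $g_3=-6(H-c)^2$ has a rectangular period lattice, with real half-period
$\omega$ and imaginary half-period $\omega'$. There is exactly one $H\in(c,h)$ for which
\[
 t\mapsto\frac13\,\wp\left(\frac{2t-1}{2\sqrt6}+\omega+\omega'\right)
\]
is non-negative on $[0,1]$ and vanishes at $1$, and this function is then $V_A$.
\end{thmx}

The proofs in~\cite{ACF}, which are the only ones we know of, start from the necessary
conditions of Pontryagin's maximum principle. For $q=1$ they impose an auxiliary $L^\infty$
bound, classify bang and singular arcs, optimize over the remaining pulses, and remove the
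bound. For $q>1$ they obtain existence from weak compactness and uniqueness from a linearized
equation. A related problem on the circle has also been treated by optimal
control~\cite{CCFP}.

We use a sufficient condition instead. If $W$ is the proposed maximizer and $G$ is the
diagonal of its Green's function, then one differentiation shows that, for all $V\geq0$,
\begin{equation}\label{identity}
 \log\frac{y_V(1)}{y_W(1)}
 =\int_0^1G\,(V-W)\dd t-\int_0^1G\left(\frac{y_V'}{y_V}-\frac{y_W'}{y_W}\right)^2\dd t .
\end{equation}
When $\|V\|_q\leq A$, the first integral is non-positive by H\"older's inequality. The second
is positive unless $V=W$. This gives existence, uniqueness and the form of the maximizer at
once, for every $q$, without control theory or compactness.

The ingredients have a history. Identity~\eqref{identity} is an exact form of the concavity
of $\log\det$, familiar for positive matrices, and its proof is Legendre's device of
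completing a square with a solution of a Riccati equation. That $G$ is the gradient of
$\log\det$ is used in~\cite{LS,ACF}, and equation~\eqref{green} for $G$ is
classical~\cite{GD}. The corresponding gradient and convexity properties on the line appear
in the work of Killip and Vi\c{s}an~\cite{KV}, and Virtanen~\cite{Vi} expresses $\log\det$ as
a stationary value of a functional of Riccati variables. Pairing a linear upper bound with
H\"older's inequality is a known way of maximizing the first eigenvalue; see~\cite{Ha,Ta} for
that problem. From~\cite{ACF} we take the candidates themselves and some computations
indicated in Section~\ref{s4}, but we assume none of its results.

Section~\ref{s1} contains, for completeness, a proof of the Gelfand--Yaglom formula for
integrable potentials. In Section~\ref{s2} we prove~\eqref{identity} and the resulting test
for optimality. It is applied to Theorem~\ref{thmA} in Section~\ref{s3}, and to
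Theorems~\ref{thmB} and~\ref{thmC} in Section~\ref{s4}.

\section{The determinant for integrable potentials}\label{s1}

\noindent For $k\in\mathbb{C}$ let $\sigma_k(t)=\sinh(kt)/k$, with $\sigma_0(t)=t$. The
function $y=y_{V+k^2}$ solves
$y(t)=\sigma_k(t)+\int_0^t\sigma_k(t-\tau)V(\tau)y(\tau)\dd\tau$, and iteration gives
\begin{multline}\label{series}
 y_{V+k^2}(t)=\sigma_k(t)\\
 +\sum_{m=1}^\infty\ \int_{0<t_1<\dots<t_m<t}
 \sigma_k(t_1)\sigma_k(t_2-t_1)\cdots\sigma_k(t-t_m)\prod_{j=1}^mV(t_j)\dd t_j .
\end{multline}
With $K=\max(1,|k|)$ we have $|\sigma_k(t)|\leq e^{|k|t}/K$ on $[0,1]$, so the $m$th term is
bounded by $e^{|k|}K^{-m-1}\|V\|_1^m/m!$.

The next result is proved in~\cite{ACF} through the heat trace and analytic perturbation
theory; see also~\cite{GK}. We use the classical factorization argument (compare~\cite{PT}).

\begin{prop}\label{propGY}
For every real $V\in L^1[0,1]$ the determinant is well defined, and $\det\ttt_V=2y_V(1)$.
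\end{prop}

\begin{proof}
Let $\phi=y_{V-\lambda_n}$ be the $n$th eigenfunction. If $\lambda_n=\mu^2$ with $\mu>0$, the
Pr\"ufer angle $\theta=\arg(\phi'+i\mu\phi)$ satisfies $\theta'=\mu-\mu^{-1}V\sin^2\theta$.
It runs from $0$ to $n\pi$, since $\phi$ has exactly $n-1$ zeros in $(0,1)$ by Sturm's
oscillation theorem~\cite[Chapter~4]{Ze}. Hence $|\mu-n\pi|\leq\|V\|_1/\mu$, and
\begin{equation}\label{asym}
 \lambda_n=n^2\pi^2+\bo(1).
\end{equation}

By the bound on the terms of~\eqref{series}, $F(z)=y_{V+z}(1)$ is entire of order at most
$1/2$, and $F(k^2)/\sigma_k(1)\to1$ as $k\to+\infty$. The zeros of $F$ are the numbers
$-\lambda_n$. They are simple, because Green's identity gives
$-\phi'(1)F(z)=(z+\lambda_n)\int_0^1\phi\,y_{V+z}\dd t$. Hadamard's factorization theorem,
\eqref{asym} and Euler's product for $\sinh$ now give a constant $C$ such that
\[
 F(z)=C\prod_{n=1}^\infty\frac{\lambda_n+z}{n^2\pi^2},\qquad
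 \frac{F(k^2)}{\sigma_k(1)}
 =C\prod_{n=1}^\infty\left(1+\frac{\lambda_n-n^2\pi^2}{n^2\pi^2+k^2}\right).
\]
Letting $k\to+\infty$ shows that $C=1$. Thus $y_V(1)=\prod_n\lambda_n/(n\pi)^2$.

By~\eqref{asym} again, the series $\sum_{\lambda_n>0}(\lambda_n^{-s}-(n\pi)^{-2s})$ converges
locally uniformly for $\Re s>-1/2$. Since $\zeta_0(s)=\pi^{-2s}\zeta(2s)$, where $\zeta$ is
Riemann's function, this continues $\zeta_V$ to the origin. Termwise differentiation there
gives $\det\ttt_V=\det\ttt_0\prod_n\lambda_n/(n\pi)^2$. Finally $\det\ttt_0=2$, because
$\zeta(0)=-\frac12$ and $\zeta'(0)=-\frac12\log2\pi$.
\end{proof}

\section{An inequality for the determinant}\label{s2}

\noindent Conditions~\eqref{ends} and~\eqref{green} below describe the diagonal of the
Green's function of $\ttt_W$. We shall verify them directly, so this interpretation is not
needed.

\begin{prop}\label{propkey}
Let $W\in L^1[0,1]$ be non-negative. Suppose that $G\colon[0,1]\to\R$ has a Lipschitz
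derivative, is positive on $(0,1)$, and satisfies
\begin{gather}
 G(0)=G(1)=0,\qquad G'(0)=1,\qquad G'(1)=-1,\label{ends}\\
 2GG''-(G')^2+1=4WG^2\quad\text{a.e.}\label{green}
\end{gather}
Then, for every real $V\in L^1[0,1]$ other than $W$,
\[
 y_V(1)<y_W(1)\exp\int_0^1G\,(|V|-W)\dd t .
\]
\end{prop}

\begin{proof}
Put $w=(1+G')/(2G)$ on $(0,1)$. Equation~\eqref{green} says that $w'+w^2=W$, and~\eqref{ends}
shows that $w(t)-1/t$ is bounded. Hence $u(t)=t\exp\int_0^t(w(\tau)-1/\tau)\dd\tau$ satisfies
$u'=wu$, $u''=Wu$, $u(0)=0$ and $u'(0)=1$. That is, $u=y_W$ and $w=y_W'/y_W$.

Suppose first that $V\geq0$. Then $y_V(t)\geq t$ by~\eqref{series} with $k=0$, so
$v=y_V'/y_V$ is defined on $(0,1]$, and $v'+v^2=V$. Using $1+G'=2Gw$, we find
\begin{align*}
 \Bigl(\log\frac{y_V}{y_W}+G\,(v-w)\Bigr)'
 &=2Gw\,(v-w)+G\,(V-W-v^2+w^2)\\
 &=G\,(V-W)-G\,(v-w)^2 .
\end{align*}
As $t\to0$, each of $y_V/y_W$, $Gv$ and $Gw$ tends to $1$. As $t\to1$, both $Gv$ and $Gw$
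tend to $0$. Integration therefore gives~\eqref{identity}. If $V\neq W$ then $v\not\equiv w$,
so the last integral in~\eqref{identity} is positive and the claim follows.

If $V<0$ on a set of positive measure, we compare the series~\eqref{series} for $V$ and for
$|V|$ term by term, with $k=0$. Retaining only the difference for $m=1$ gives
\[
 y_{|V|}(1)-y_V(1)\geq\int_0^1t(1-t)\,(|V|-V)\dd t>0,
\]
and it remains to apply~\eqref{identity} to $|V|$.
\end{proof}

\begin{cor}\label{test}
Let $W$ and $G$ be as in Proposition~\ref{propkey}, and let $\alpha\in(1,\infty]$ be the
exponent conjugate to $q$. If $\|W\|_q=A$ and $\int_0^1GW\dd t=A\|G\|_\alpha$, then $W$ is
the unique solution of problem~\eqref{prob}.
\end{cor}

\begin{proof}
If $\|V\|_q\leq A$, H\"older's inequality gives
$\int_0^1G|V|\dd t\leq A\|G\|_\alpha=\int_0^1GW\dd t$. Since $y_W(1)>0$,
Propositions~\ref{propGY} and~\ref{propkey} give $\det\ttt_V<\det\ttt_W$ unless $V=W$.
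\end{proof}

\section{The maximum over $L^1$ potentials}\label{s3}

\noindent For $q=1$, Corollary~\ref{test} asks that $G$ attain its maximum wherever $W>0$. A
plateau joined to the endpoints by two parabolas does this.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $a=1/(1+\sqrt{1+A})$. From $(1/a-1)^2=1+A$ we get $1-2a=Aa^2=\ell$. Let $I=[a,1-a]$, let
$d(t)$ be the distance from $t$ to $I$, and set
\[
 W=\frac{1}{a^2}\,\chi_I,\qquad G=\frac{a^2-d^2}{2a}.
\]
Then $W$ is the potential in the statement, and $\|W\|_1=A$. The function $G$ has a Lipschitz
derivative, is positive on $(0,1)$ and satisfies~\eqref{ends}. Inside $I$ both sides
of~\eqref{green} equal $1$. Outside $I$ we have $G''=-1/a$ and $(G')^2=d^2/a^2$, so both
sides vanish. Since $G=\|G\|_\infty$ on $I$, Corollary~\ref{test} shows that $W$ is the
unique maximizer.

Finally, $y_W(t)=t$ on $[0,a]$ and $y_W(t)=ae^{(t-a)/a}$ on $I$. At $1-a$ it has value
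$ae^{Aa}$ and slope $e^{Aa}$, and it is affine from there on. Hence
$\det\ttt_W=2y_W(1)=4ae^{Aa}$.
\end{proof}

\section{The maximum over $L^q$ potentials, $q>1$}\label{s4}

\noindent We use the notation~\eqref{const}. Call $H>c$ \emph{admissible} if the solution
$\Psi$ of~\eqref{psi} exists and is non-negative on $[0,1]$, and $\Psi(1)=0$. As only
non-negative solutions matter, we may replace~\eqref{psi} by
\begin{equation}\label{psiplus}
 \Psi''=\Psi_+^\alpha-2H,\qquad \Psi(0)=0,\qquad \Psi'(0)=H-c,
\end{equation}
where $x_+=\max(x,0)$. The right-hand side is of class $C^1$, and there is a first integral
\begin{equation}\label{energy}
 (\Psi')^2=f_H(\Psi),\qquad f_H(x)=(H-c)^2-4Hx+\frac{2}{\alpha+1}\,x_+^{\alpha+1}.
\end{equation}
This integral, the threshold $h$, the computation of the norm and the reduction to
Weierstrass form are used in~\cite{ACF} to analyse a maximizer already known to exist. Here
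they serve to construct one.

The function $f_H$ decreases strictly on $(-\infty,b]$, where $b=(2H)^{1/\alpha}$, and
\[
 f_H(b)=(H-c)^2-4\kappa\,(2H)^{1+1/\alpha}.
\]
The quotient $(H-c)^2/H^{1+1/\alpha}=(1-c/H)^2H^{1/q}$ increases strictly from $0$ to
$\infty$ on $[c,\infty)$. So $f_H(b)$ vanishes at exactly one point $H=h$ of $(c,\infty)$,
and is negative for $c\leq H<h$.

\begin{lemma}\label{shoot}
There is an admissible $H\in(c,h)$ for which $\Psi$ is strictly concave, symmetric about
$1/2$, and smaller than $b$.
\end{lemma}

\begin{proof}
Let $c\leq H\leq h$. If $\Psi$ reached the value $b$, then $(\Psi')^2=f_H(b)\leq0$ at that
point, and uniqueness for the Cauchy problem would give $\Psi\equiv b$. Hence $\Psi<b$, and
so $-2H\leq\Psi''<0$. In particular $\Psi$ exists on $[0,1]$ and is strictly concave, and
$\Psi'(1/2)$ depends continuously on $H\in[c,h]$.

For $H=c$ we have $\Psi=-ct^2$, so $\Psi'(1/2)<0$. For $H=h$ we have
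$(\Psi')^2=f_h(\Psi)>f_h(b)=0$, so $\Psi'$ stays positive. Therefore $\Psi'(1/2)=0$ for some
$H\in(c,h)$. For this $H$, the solutions $\Psi(t)$ and $\Psi(1-t)$ have the same Cauchy data
at $1/2$, and so coincide. Thus $\Psi(1)=0$, and $\Psi\geq0$ by concavity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $H$ be any admissible number, and set
\[
 W=\kappa\,\Psi^{\alpha-1}=\kappa\,\Psi^{1/(q-1)},\qquad G=\frac{\Psi}{H-c}.
\]
By~\eqref{energy}, $|\Psi'|=H-c>0$ at each zero of $\Psi$. As $\Psi\geq0$, it follows that
$G$ is positive on $(0,1)$ and satisfies~\eqref{ends}. By~\eqref{psiplus} and~\eqref{energy},
\[
 2\Psi\Psi''-(\Psi')^2+(H-c)^2=\frac{2\alpha}{\alpha+1}\,\Psi^{\alpha+1}=4W\Psi^2,
\]
which is~\eqref{green}. Integrating~\eqref{psiplus} gives
\[
 \|W\|_q^q=\kappa^q\int_0^1\Psi^\alpha\dd t
 =\kappa^q\bigl(\Psi'(1)-\Psi'(0)+2H\bigr)=2c\,\kappa^q=A^q .
\]
Since $W$ is a positive multiple of $G^{\alpha-1}$, we have $\int_0^1GW\dd t=A\|G\|_\alpha$.
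By Corollary~\ref{test}, $W$ is the unique maximizer. It determines $\Psi$, and hence
$H=c+\Psi'(0)$. So the number found in Lemma~\ref{shoot} is the only admissible one.

The symmetry and strict concavity of $\Psi$ give the symmetry and monotonicity of $V_A=W$.
Smoothness on $(0,1)$ follows from~\eqref{psiplus}, because $\Psi>0$ there. The assertion on
the endpoints follows from $V_A(t)\sim\kappa\,((H-c)t)^{1/(q-1)}$ as $t\to0$.
\end{proof}

For $q=2$ we need some standard facts on $\wp$~\cite[Chapter~XX]{WW}. If
$P(x)=4x^3-g_2x-g_3$ has real roots $e_3<e_2<e_1$, then the period lattice is rectangular,
$\wp$ is real and has no pole on $\R+\omega'$, and
\[
 (\wp')^2=P(\wp),\qquad \wp''=6\wp^2-g_2/2,\qquad
 \wp(\omega+\omega')=e_2,\qquad \wp(\omega')=e_3 .
\]

\begin{proof}[Proof of Theorem~\ref{thmC}]
Now $\alpha=2$ and $\kappa=1/3$, and the equation $f_H(b)=0$ defining $h$ is equivalent to
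$9(H-c)^4=128H^3$. Let $H\in(c,h)$. With the stated invariants $P=6f_H$ on $[0,\infty)$, so
$P(0)>0>P(b)$, and $P$ has roots $e_3<0<e_2<b<e_1$. The function
\[
 \Phi(t)=\wp\left(\frac{2t-1}{2\sqrt6}+\omega+\omega'\right)
\]
is then the solution of $\Phi''=\Phi^2-2H$ with $\Phi(1/2)=e_2$ and $\Phi'(1/2)=0$. It is
symmetric about $1/2$, and $(\Phi')^2=P(\Phi)/6$.

If $H$ is the admissible number, then $\Psi'(1/2)=0$ and $\Psi(1/2)$ is a root of $P$ in
$(0,b)$, namely $e_2$. Hence $\Phi=\Psi=3V_A$ on $[0,1]$. Conversely, if $\Phi\geq0$ on
$[0,1]$ and $\Phi(1)=0$, then $\Phi(0)=0$ and $\Phi'(0)=\sqrt{P(0)/6}=H-c$, so $H$ is
admissible.
\end{proof}

\begin{remark}\label{remC}
In the arXiv version of~\cite{ACF}, the argument of $\wp$ is shifted by $\omega'$ rather than
$\omega+\omega'$. With $\omega'$ purely imaginary, that would give $V_A(1/2)=e_3/3<0$.

Moreover, $H$ is specified there by the vanishing at $t=1$ alone. For large $A$ the sign
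condition is also needed. Indeed, let $x\in(0,\omega)$ be the first positive zero of
$\wp(\,\cdot+\omega+\omega')$. The later zero $x+2\omega$ depends continuously on
$H\in(c,h)$. As $H\to c$, $\omega$ tends to a fixed multiple of $c^{-1/4}$, because
$g_2\to24c$ and $g_3\to0$. As $H\to h$, the roots $e_1$ and $e_2$ merge and $\omega\to\infty$.
So for large $c$ some $H$ gives $x+2\omega=1/(2\sqrt6)$, and then $\Phi(1)=0$ although $\Phi$
changes sign in $(0,1)$.
\end{remark}

\end{document}
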